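\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\age}{age}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Li}{\mathcal{L}_\infty}

\begin{document}

\title[Nonseparable spaces with the scalar-plus-compact property]{Balanced averages and nonseparable HI spaces with the scalar-plus-compact property}
\author{Claude}
\date{Autonomous unpublished manuscript}
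\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

In this paper we construct, in ZFC, a nonseparable hereditarily indecomposable (HI) Banach space which has no reflexive subspace and on which every operator is a compact perturbation of a multiple of the identity. The first space containing neither $c_0$, nor $\ell_1$, nor a reflexive subspace is due to W.T. Gowers \cite{G}. S.A. Argyros, A.D. Arvanitakis and A.G. Tolias \cite{AAT} obtained both separable and nonseparable HI spaces without reflexive subspaces on which every operator is $\lambda I+W$ with $W$ weakly compact. They regarded their results as evidence that there should be spaces on which the perturbation is always compact.

This \emph{scalar-plus-compact property} was achieved by Argyros and R.G. Haydon \cite{AH}, and then by Argyros and P. Motakis \cite{AM2} in a space without reflexive subspaces. Both spaces are separable, and so, to our knowledge, are all the later examples. In the nonseparable setting the perturbation has been made to have separable range (\cite{SS}, \cite{W}) and to be, in addition, weakly compact (\cite{AT}, \cite{AAT}).

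Our main results are these.
\begin{itemize}
\item There is a HI $\Li$ space $Z$ of density $\cc=2^{\aleph_0}$, without reflexive subspaces, such that every operator on $Z$ equals $\lambda I+K$ with $K$ compact.
\end{itemize}
Thus ``weakly compact'' becomes ``compact'' in the nonseparable theorem of \cite{AAT}, and the theorems of \cite{AH} and \cite{AM2} have a nonseparable counterpart. The density is optimal for a HI space, because HI spaces embed into $\ell_\infty$ \cite{AT}. The Calkin algebra of $Z$ is one dimensional. In particular $Z$ answers Question 2.6 of \cite{SZ}, which asks for a nonseparable space whose Calkin algebra has the ball covering property. Unlike the nonseparable space of \cite{AAT}, $Z$ is not a dual space.
\begin{itemize}
\item The space $Z$ has a separable subspace $X$ with $Z/X$ isomorphic to $c_0(\cc)$, and every closed subspace lying between $X$ and $Z$ has the scalar-plus-compact property.
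\item HI $\Li$ spaces with the scalar-plus-compact property and without reflexive subspaces exist in every infinite density $\kappa\le\cc$. In density $\cc$ there is a family of $2^{\cc}$ such spaces with all operators between distinct members compact.
\end{itemize}
The two subsections below describe the method and its origins.

\subsection{Operators with values in the bidual}

The passage from $X$ to $Z$ follows a scheme of \cite{AT} and \cite{AAT}. One adjoins to $X$ the $w^*$ sums taken along the branches of a James tree structure, in such a way that the quotient is $c_0(\cc)$. If the resulting space does not contain $c_0$, then every operator on it which vanishes on $X$ is compact. It remains to understand the operators from $X$ into the larger space. The scalar-plus-compact property of $X$ does not settle this. Indeed our $X^{**}$ is isomorphic to $\ell_\infty$, so there are very many operators from $X$ into $X^{**}$.

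We isolate a part of the bidual in which rigidity persists. The space $X$ has a shrinking basis, so $X^{**}$ is a space of scalar sequences, and we put
\[ \B_0=X^{**}\cap c_0 .\]
Our central result is that \emph{every operator from $X$ into $\B_0$ is a compact perturbation of a multiple of the inclusion} (Theorem \ref{op}). At the same time $\B_0$ is large enough to contain the branch sums.

\subsection{Balanced averages}

The space $X$ is a variant of the space of \cite{AM2}, which is the closest earlier work. Its norming functionals are produced by the Bourgain--Delbaen method \cite{BD}, with weights and ages as in \cite{AH}. They are assembled from averages of growing size. This is saturation under constraints, which goes back to \cite{OS} and \cite{ABM}. The idea of placing the conditional structure inside averages of functionals with distinct weights, by means of a coding of the kind used in \cite{MR} and \cite{GM}, is due to Argyros and Motakis \cite{AM1}, \cite{AM2}. So is its use to obtain seminormalized block sequences with bounded partial sums.

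We replace their incomparable, comparable and irrelevant averages by a single class, the \emph{balanced} averages, defined by one inequality. Large balanced averages almost annihilate any given element of $\B_0$ (Lemma \ref{tail}). For this reason gliding hump arguments still work in $\B_0$, although its elements need not be limits of finitely supported vectors. All the estimates for $X$ are proved here, and no result on the earlier spaces is assumed.

Section 1 defines $X$ and $\B_0$. Sections 2 and 3 treat rapidly increasing sequences and special sequences. Section 4 determines the operators from $X$ into $\B_0$. The nonseparable spaces appear in Section 5, where the results listed above are collected in Theorem \ref{main} and Corollary \ref{many}. Appendix A proves the upper estimates for special sequences.

\section{The norming set and the spaces $X$ and $\B_0$}

Here we define balanced families, use them to build the norming set, and derive the elementary estimates on which the paper rests.

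Scalars are real, operators are bounded and linear, and subspaces are closed and infinite dimensional. A space is HI if no two of its subspaces form a topological direct sum. The unit vectors of $c_{00}$ are written $e_n$, or $e_n^*$ when they act as functionals, and $f(x)=\sum_nf(n)x(n)$ for $f\in c_{00}$, $x\in\R^\N$. For an interval $E$ of $\N$, finite or not, $Ex$ is the restriction of $x$ to $E$, and $P_px=[1,p]x$. The smallest interval containing $\supp x$ is $\ran x$. For an integer $p$, we write $x>p$ if $\supp x\subset(p,\infty)$ and $x<p$ if $\supp x\subset[1,p)$. A block sequence consists of nonzero successive vectors of $c_{00}$. A vector is \emph{rational} if its coordinates are. By a \emph{block subspace} we always mean the closed span of a rational block sequence.

We fix
\[ m_1=4,\qquad n_j=m_j^{m_j},\qquad m_{j+1}=n_j,\qquad \e_j=3m_j/n_j .\]
Since $m_j\ge4^j$, we have $j/m_j\le1/4$ and $\sum_jj/m_j\le1$. The sequence $(\e_j)$ is decreasing, summable and bounded by $1/4$.

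\begin{definition}{\bf (the coding)}
Let $\T$ be the countable set of finite rational block sequences, including the empty one. Enumerating $\T$ so that every sequence comes after its proper initial segments, we choose an injection $\sigma:\T\to\N$ with
\[ \sigma(x_1,\dots,x_d)>\max\{\sigma(x_1,\dots,x_{d-1}),\ \max\supp x_d\}\qquad(d\ge1).\]
The \emph{indices} of a finite or infinite rational block sequence $(x_k)$ are the numbers $j_k=\sigma(x_1,\dots,x_{k-1})$. They increase strictly, and $x_k<j_{k+1}$.
\end{definition}

\begin{definition}\label{baldef}{\bf (balanced families)}
Put $\langle t\rangle=\max\{-1,\min\{1,t\}\}$ for $t\in\R$. A family $(f_j)_{j\in J}$ in $c_{00}$, with $J\subset\N$ finite and nonempty, is \emph{balanced} if
\begin{equation}\label{bal}
\Big|\sum_{k\le d,\ j_k\in J}\langle f_{j_k}(x_k)\rangle\Big|\le3
\end{equation}
for every $(x_1,\dots,x_d)\in\T$, where $j_1,\dots,j_d$ are its indices.
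\end{definition}

\begin{lemma}\label{signs}
\begin{enumerate}
\item[(i)] Let $(x_k)$ be an infinite rational block sequence with indices $(j_k)$, and let $F$ be finite and nonempty. If $f_{j_k}\in c_{00}$, $k\in F$, satisfy $|\sum_{k\in F,\,k\le l}\langle f_{j_k}(x_k)\rangle|\le2$ for all $l$, then they form a balanced family.
\item[(ii)] Let $(f_j)_{j\in L}$ be a family in $c_{00}$ with $L\subset\N$ infinite. There is an infinite $M\subset L$ such that, for every finite nonempty $J\subset M$, some choice of signs makes $(\pm f_j)_{j\in J}$ balanced.
\end{enumerate}
\end{lemma}
\begin{proof}[\bf Proof.]
(i) Let $(x_1',\dots,x_d')\in\T$ have indices $j_l'$. Then $j_l'=j_k$ exactly when $l=k$ and $x_i'=x_i$ for all $i<k$. The $k\in F$ for which this happens form an initial segment of $F$, and $x_k'=x_k$ for all of them except possibly the largest. The corresponding sum in \eqref{bal} therefore has modulus at most $2+1$.

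(ii) Call two integers comparable if they are $\sigma(s)$ and $\sigma(t)$ with $s$ an initial segment of $t$. By Ramsey's theorem there is an infinite $M\subset L$ whose elements are either pairwise incomparable or pairwise comparable. In the first case each sum in \eqref{bal} has at most one term. In the second case $M$ consists of indices of a single infinite rational block sequence. Numbers in $[-1,1]$ can be given signs, one after the other, so that all partial sums stay in $[-1,1]$. Since $\langle\cdot\rangle$ is odd, (i) applies.
\end{proof}

\begin{definition}{\bf (averages)}
Let $(V_j)_j$ be a sequence of subsets of $c_{00}$ and let $p\ge0$. The set $A_p((V_j)_j)$ consists of $0$, of the functionals $\pm e_n^*$ with $n>p$, and of all functionals
\[ \frac1{\#J}\,E\sum_{j\in J}f_j \]
where $E\subset(p,\infty)$ is an interval, $\#J>p$, $f_j\in V_j$, and $(f_j)_{j\in J}$ is balanced.
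\end{definition}

\begin{definition}{\bf (the norming set)}
Fix a list of the triples $(j,\xi,b)$, with $j\ge1$ and $\xi\ge0$ integers and $b\in c_{00}$ rational, in which each triple occurs infinitely often. Put $g_0=0$ and $\age(0)=0$. For $n\ge1$ we define recursively a functional $g_n$, a weight $w(n)$ and an age. Let
\[ W_i^n=\{\pm Eg_k:\ 1\le k<n,\ w(k)=i,\ E\text{ an interval}\}.\]
The $n$-th triple $(j,\xi,b)$ of the list is kept if
\begin{enumerate}
\item[(i)] $j\le n$, $\xi<n$ and $b<n$;
\item[(ii)] either $\xi=0$, or $w(\xi)=j$ and $\age(\xi)<n_j$;
\item[(iii)] $b\in A_\xi((W_i^n)_i)$.
\end{enumerate}
Otherwise it is replaced by $(1,0,0)$. With the resulting triple we set
\[ g_n=g_\xi+\frac1{m_j}b+e_n^*,\qquad w(n)=j,\qquad \age(n)=\age(\xi)+1 .\]
Finally $W_j=\bigcup_nW_j^n$ and $A_p=A_p((W_j)_j)$.
\end{definition}

The sets $W_j$ and $A_p$ are symmetric and stable under restriction to intervals, and $A_0\supset A_1\supset\cdots$. By induction, $g_n$ is rational, $\supp g_n\subset[1,n]$ and $g_n(n)=\|g_n\|_\infty=1$. We shall use the definition through two immediate consequences.

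\smallskip\noindent{\bf Analysis.} If $w(n)=j$, then
\begin{equation}\label{an}
g_n=\sum_{l=1}^{d}\Big(\frac1{m_j}b_l+e_{\xi_l}^*\Big),
\end{equation}
where $d\le n_j$, $0=\xi_0<j\le\xi_1<\dots<\xi_d=n$, $b_l\in A_{\xi_{l-1}}$ and $\supp b_l\subset(\xi_{l-1},\xi_l)$. For $1\le l\le d$ the $l$-th partial sum is $g_{\xi_l}$, and $w(\xi_l)=j$.

\smallskip\noindent{\bf Extension.} Suppose that $\xi=0$, or that $w(\xi)=j$ and $\age(\xi)<n_j$. For each $b\in A_\xi$ there are arbitrarily large $n$ with $w(n)=j$, $\age(n)=\age(\xi)+1$ and $g_n=g_\xi+m_j^{-1}b+e_n^*$.

\begin{definition}{\bf (the spaces)}
For $x\in\R^\N$ put
\[ \|x\|_j=\sup_{f\in W_j}f(x),\qquad \|x\|=\sup_j\|x\|_j,\qquad \alpha_p(x)=\sup_{b\in A_p}b(x).\]
Let $\B=\{x:\|x\|<\infty\}$ and $\B_0=\B\cap c_0$, and let $X$ be the closure of $c_{00}$ in $\B$.
\end{definition}

Each of $\|x\|_\infty$, $\|Ex\|$ and $\alpha_p(x)$ is at most $\|x\|$, and the norm is lower semicontinuous for pointwise convergence. It follows that $X\subset\B_0\subset\B$ are Banach spaces and that $(e_n)$ is a normalized bimonotone basis of $X$.

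\begin{lemma}\label{est}
Let $x\in\B$ and $j,p\in\N$, and put $\mu_j(x)=\max\{\|x\|_\infty,\sup_{i>j}\|x\|_i\}$.
\begin{enumerate}
\item[(a)] If $x<j$, then $\|x\|_j\le j\|x\|_\infty/m_j$.
\item[(b)] If $x>p$, then $\|x\|_j\le\|x\|/m_j+2n_j\alpha_p(x)$.
\item[(c)] $\alpha_p(x)\le j\|x\|/p+\mu_j(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}[\bf Proof.]
(a) In \eqref{an} we have $\xi_1\ge j$, so the coordinates of $g_n$ below $j$ have modulus at most $1/m_j$.

(b) Apply \eqref{an} to $Ex$. Each $|e_{\xi_l}^*(Ex)|$ is at most $\alpha_p(x)$. Moreover $b_l(Ex)=0$ if $\xi_l\le p$, and $|b_l(Ex)|\le\alpha_p(x)$ if $\xi_{l-1}\ge p$. At most one $l$ remains, and for it $|b_l(Ex)|\le\|x\|$.

(c) In an average over a set $J$ with $\#J>p$, at most $j$ terms have index at most $j$.
\end{proof}

\begin{lemma}\label{tail}
If $z\in\B_0$, then $\lim_p\alpha_p(z)=0$.
\end{lemma}
\begin{proof}[\bf Proof.]
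Otherwise there is $\delta>0$ such that every $A_p$ contains some $b$ with $b(z)>\delta$. Fix $j$. Since $z\in c_0$, repeated extension gives a functional \eqref{an} with $d=n_j$, $b_l(z)>\delta$ and $|z(\xi_l)|<\delta/(2m_j)$ for all $l$. Hence $\|z\|\ge\delta n_j/(2m_j)$ for every $j$, which is impossible.
\end{proof}

\begin{lemma}\label{high}
Let $(z_k)$ be a bounded sequence in $\B$ with $\inf_k\|z_k\|>0$, $\|z_k\|_\infty\to0$ and $\min\supp z_k\to\infty$. After passing to a subsequence there are $\delta>0$, integers $i_1<i_2<\cdots$ and $f_k\in W_{i_k}$ such that
\begin{enumerate}
\item[(i)] $\supp f_k\subset\ran z_k$ and $f_k(z_k)>\delta$;
\item[(ii)] whenever $F$ is finite, $\#F>p$ and $z_k>p$ for $k\in F$, there are signs $\theta_k$ with $\frac1{\#F}\sum_{k\in F}\theta_kf_k\in A_p$.
\end{enumerate}
\end{lemma}
\begin{proof}[\bf Proof.]
Let $L=\limsup_k\|z_k\|$, $\gamma=\lim_j\limsup_k\mu_j(z_k)$ and $p_k=\min\supp z_k-1$. Suppose that $\gamma=0$. Then $\alpha_{p_k}(z_k)\to0$ by Lemma \ref{est}(c), so $\limsup_k\|z_k\|_i\le L/4$ for each $i$ by Lemma \ref{est}(b). Since $\|z_k\|\le\max\{\mu_j(z_k),\max_{i\le j}\|z_k\|_i\}$ for every $j$, we get $L\le L/4$, which is false.

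So $\gamma>0$. As $\|z_k\|_\infty\to0$, a subsequence satisfies $\|z_k\|_{i_k}>\gamma/2$ with $(i_k)$ strictly increasing. This gives (i). Lemma \ref{signs}(ii), applied to the $f_k$ indexed by the integers $i_k$, gives (ii) for a further subsequence.
\end{proof}

\section{The $\Li$ structure and rapidly increasing sequences}

This section gives two sources of rapidly increasing sequences. The first is the local $\ell_\infty$ structure of $X$, and the second is available in every block subspace.

\begin{lemma}\label{local}
Let $\supp x\subset[1,q]$ and $M_j=\max(\{0\}\cup\{|g_n(x)|:n\le q,\ w(n)=j\})$. Then
\begin{equation}\label{loc}
\|x\|_j\le2M_j+2\|x\|/m_j\qquad(j\in\N),
\end{equation}
and $\max_{n\le q}|g_n(x)|\le\|x\|\le4\max_{n\le q}|g_n(x)|$.
\end{lemma}
\begin{proof}[\bf Proof.]
Let $w(n)=j$, with $n$ arbitrary, and let $0\le p\le q$. Let $\xi$ be the largest of the numbers $\xi_0,\dots,\xi_d$ in \eqref{an} not exceeding $p$. Then $g_n(P_px)=g_\xi(x)+m_j^{-1}b(P_px)$ for some $b\in A_0$, so $|g_n(P_px)|\le M_j+\|x\|/m_j$. Every $Ex$ is a difference of two such vectors $P_px$, which proves \eqref{loc}. Taking the supremum over $j$ gives $\|x\|\le2\max_{n\le q}|g_n(x)|+\|x\|/2$.
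\end{proof}

The system $(g_n)$ is triangular with unit diagonal. Hence, for a finite interval $E$, there is exactly one vector supported in $E$ with prescribed values $g_n(x)$, $n\in E$. It satisfies $g_n(x)=0$ for $n<\min E$.

\begin{definition}{\bf (rapidly increasing sequences)}
A block sequence $(y_r)$ is a \emph{$C$-R.I.S.} if, for all $r$, we have $\|y_r\|\le C$ and
\[ \|y_{r+1}\|_i\le C/m_i\qquad\text{for all }i\le\max\supp y_r .\]
A \emph{R.I.S. pair} in a subspace $Y$ of $X$ is a sequence $(y_r,b_r)_r$, where $(y_r)$ is a $C$-R.I.S. in $Y$ for some $C$ and $b_r\in A_r$ for all $r$.
\end{definition}

\begin{remarks}\label{rem}
\begin{enumerate}
\item[(i)] Both notions pass to subsequences.
\item[(ii)] A bounded block sequence with $\sup_i\limsup_rm_i\|y_r\|_i<\infty$ has a subsequence which is a R.I.S.
\item[(iii)] Let $(y_r)$ be a $C$-R.I.S. in a block subspace $Y$, and let $q_r=\max\supp y_r$. There are rational $\tilde y_r\in Y$ with $\supp\tilde y_r=\supp y_r$ and $\|y_r-\tilde y_r\|\le1/m_{q_r}$. They form a $(C+1)$-R.I.S., and a small rational multiple of them is a rational $1$-R.I.S.
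\end{enumerate}
\end{remarks}

The splitting by weights in the next proof comes from \cite[Section 5]{AH}.

\begin{lemma}\label{split}
Let $(x_k)$ be a bounded block sequence and let $\phi_k\in X^*$ satisfy $\inf_k\phi_k(x_k)>0$. Then there are $k_1<k_2<\cdots$ and a R.I.S. $(y_r)$ with $\inf_r\phi_{k_r}(y_r)>0$.
\end{lemma}
\begin{proof}[\bf Proof.]
Assume that $\|x_k\|\le1$ and $\phi_k(x_k)\ge\delta>0$. For $s\in\N$ let $u_{k,s}$ be the vector supported in $\ran x_k$ such that, for $n\in\ran x_k$, the value $g_n(u_{k,s})$ is $g_n(x_k)$ if $w(n)\le s$ and is $0$ otherwise. Put $v_{k,s}=x_k-u_{k,s}$. By Lemma \ref{local} both vectors have norm at most $4$, and
\[ \|u_{k,s}\|_i\le8/m_i\quad(i>s),\qquad \|v_{k,s}\|_i\le8/m_i\quad(i\le s).\]
If for some $s$ we have $\phi_k(u_{k,s})\ge\delta/2$ for infinitely many $k$, these vectors $u_{k,s}$ form an $8m_s$-R.I.S. Otherwise choose $k_1<k_2<\cdots$ with $\phi_{k_s}(v_{k_s,s})>\delta/2$ and apply Remark \ref{rem}(ii) to $(v_{k_s,s})_s$.
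\end{proof}

\begin{proposition}\label{pairs}
Every block subspace $Y$ contains a R.I.S. pair $(y_r,b_r)$ with $b_r(y_r)\to1$.
\end{proposition}
\begin{proof}[\bf Proof.]
By passing to a subsequence and scaling, it suffices to obtain $\inf_rb_r(y_r)>0$. As in \cite{AM1}, we consider the index $\alpha((x_k))=\lim_p\limsup_k\alpha_p(x_k)$.

\smallskip\noindent{\bf Case 1.} \emph{Some normalized block sequence $(x_k)$ in $Y$ has index zero.}

Then $\|x_k\|_\infty\to0$, so we may assume that there are $\delta$ and $(f_k)$ as in Lemma \ref{high}. Fix $N$ and $q_0\ge N$. For $l=1,\dots,N$ choose successively $p_l\ge q_{l-1}$ and $k_l$ such that $x_{k_l}>p_l$ and
\[ \alpha_{p_l}(x_k)\le(2Nm_{q_{l-1}}n_{q_{l-1}})^{-1}\qquad\text{for all }k\ge k_l,\]
and put $q_l=\max\supp x_{k_l}$. Take signs with $b=\frac1N\sum_l\theta_lf_{k_l}\in A_{N-1}$ and let $y=\sum_l\theta_lx_{k_l}$. Then $b(y)>\delta$, and Lemma \ref{est}(b) gives
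\begin{equation}\label{tl}
\Big\|\sum_{t\ge l}\theta_tx_{k_t}\Big\|_i\le\frac{\|y\|+1}{m_i}\qquad(i\le q_{l-1}).
\end{equation}
Let $i$ be arbitrary. The terms of $y$ with $q_l<i$ together contribute at most $1/4$ to $\|y\|_i$, by Lemma \ref{est}(a). The next term contributes at most $1$, and \eqref{tl} covers the rest. So $\|y\|\le5/4+(\|y\|+1)/4$, that is, $\|y\|\le2$. Now \eqref{tl} with $l=1$ gives $\|y\|_i\le3/m_i$ for $i\le N$. We construct successive vectors of this kind for $N=2,3,\dots$ and apply Remark \ref{rem}(ii).

\smallskip\noindent{\bf Case 2.} \emph{Every normalized block sequence in $Y$ has positive index.}

We produce $\ell_1^N$ averages by James' blocking argument, as in \cite{S} and \cite{GM}. Take a normalized block sequence in $Y$ with index greater than $\delta>0$, and fix $N\ge2$ and $q$. For each $j$ we choose alternately terms $v_l>\max\{q,\xi_{l-1}\}$ of this sequence, functionals $b_l\in A_{\xi_{l-1}}$ with $b_l(v_l)>\delta$, and extensions $\xi_l>\max\supp v_l$. This gives $g\in W_j$ with $g(v_l)>\delta/m_j$ for $l\le n_j$.

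Suppose that $\|\sum_{t=1}^Nw_t\|\le\frac N2\max_t\|w_t\|$ for all successive vectors $w_1,\dots,w_N>q$ in $Y$. If $d=m_j\ge N$, then $N^d\le n_j$, and iteration gives
\[ N^d\delta/m_j\le\Big\|\sum_{l\le N^d}v_l\Big\|\le(N/2)^d .\]
Thus $\delta2^{m_j}\le m_j$, which fails for large $j$. So there are successive $w_1,\dots,w_N>q$ in the unit ball of $Y$ whose average $y$ has $\|y\|>1/2$.

We have $\|y\|_\infty\le1/N$, and $\sum_{l\le d}\|E_ly\|\le1+2d/N$ for any successive intervals $E_1,\dots,E_d$. Hence \eqref{an} gives $\|y\|_i\le1/m_i+2n_i/N$ for all $i$. Letting $N$ and $q$ increase and using Remark \ref{rem}(ii), we obtain a R.I.S. $(y_r)$ in $Y$ with $1/2<\|y_r\|\le1$. Its index is positive by assumption. So, along a subsequence, there are $b_r\in A_r$ with $\inf_rb_r(y_r)>0$.
\end{proof}

\section{Exact vectors and special sequences}

Special sequences have bounded partial sums, and their sums lie in $\B_0$. We use them first to identify $X^*$. Later they will control the operators and supply the branches of the nonseparable space.

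\begin{definition}{\bf (exact vectors and special sequences)}
A vector $x\in c_{00}$ is \emph{$j$-exact} if
\[ x>n_j,\qquad \|x\|_j\le1,\qquad \|x\|_\infty\le\e_j,\qquad \|x\|_i\le\e_j\ \text{ for }i>j.\]
An infinite rational block sequence $(x_k)$ with indices $(j_k)$ is \emph{special} if each $x_k$ is $j_k$-exact.
\end{definition}

\begin{lemma}\label{exact}
If $(y_r)$ is a $1$-R.I.S. and $n_j<r_1<\dots<r_{n_j}$, then $\frac{m_j}{n_j}\sum_{l=1}^{n_j}y_{r_l}$ is $j$-exact.
\end{lemma}
\begin{proof}[\bf Proof.]
Let $y=\sum_ly_{r_l}$. Then $y>n_j$ and $\|y\|_\infty\le1$. Since $\max\supp y_{r_l-1}\ge n_j\ge j$, we have $\|y\|_j\le n_j/m_j$. Let $i>j$. The terms supported in $[1,i)$ together contribute at most $1$ to $\|y\|_i$, by Lemma \ref{est}(a). The next term contributes at most $1$, and the remaining ones at most $n_j/m_i\le1$ in total. So $\|y\|_i\le3$.
\end{proof}

\begin{proposition}\label{upper}
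Let $(x_k)$ be a special sequence with indices $(j_k)$. Let $F$ be a finite or infinite interval with $\min F=a$, and let $u=\sum_{k\in F}x_k$, the sum being pointwise. Put $u^{[i]}=x_k$ if $i=j_k$ with $k\in F$, and $u^{[i]}=0$ if there is no such $k$. Then
\begin{enumerate}
\item[(i)] $u\in\B_0$ and $\|u\|\le3$;
\item[(ii)] $\|u-u^{[i]}\|_i\le\e_a+(i+4)/m_i$ for all $i\in\N$;
\item[(iii)] $\alpha_p(u)\le\e_a+13/p$ for all $p\in\N$.
\end{enumerate}
\end{proposition}
The proof uses only Section 1 and is given in Appendix A.

\begin{proposition}\label{dual}
The basis $(e_n)$ is shrinking and $X^*$ is isomorphic to $\ell_1$.
\end{proposition}
\begin{proof}[\bf Proof.]
If the basis is not shrinking, Lemma \ref{split} and Remark \ref{rem}(iii) give $\phi\in X^*$, $\delta>0$ and a rational $1$-R.I.S. $(y_r)$ with $\phi(y_r)\ge\delta$. Choose recursively a special sequence $(x_k)$ whose terms have the form in Lemma \ref{exact}. Then $\phi(x_k)\ge\delta m_{j_k}\to\infty$, while $\|x_k\|\le3$ by Proposition \ref{upper}. This is a contradiction.

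The $g_n$ have the same linear span as the $e_n^*$, so this span is dense in $X^*$. Prescribing the values $g_n(x)=\pm1$ in Lemma \ref{local} gives $\frac14\sum|a_n|\le\|\sum a_ng_n\|\le\sum|a_n|$ for finite sums.
\end{proof}

Since the basis is monotone and shrinking, the map $x^{**}\mapsto(x^{**}(e_n^*))_n$ identifies $X^{**}$ isometrically with $\B$ (\cite[Proposition 1.b.2]{LT}).

\begin{lemma}\label{epair}{\bf (exact pairs)}
Let $Y$ be a subspace of $X$ and let $T:Y\to\B_0$ have norm at most $1$. Let $(y_r,b_r)$ be a R.I.S. pair in $Y$ such that $(y_r)$ is a rational $1$-R.I.S., $b_r(y_r)\to a$ and $b_r(Ty_r)\to c$. Let $j,p\in\N$ and $0<\eta\le1$, and let $\Phi\subset c_{00}$ and $V\subset\B_0$ be finite. Then there are a nonzero rational $j$-exact vector $x\in Y$ and $f\in W_j$, with $x>p$ and $f>p$, such that
\begin{enumerate}
\item[(i)] $|f(x)-a|\le\eta$ and $|f(Tx)-c|\le\eta$;
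\item[(ii)] $|\phi(Tx)|\le\eta$ for $\phi\in\Phi$, and $|f(v)|\le\eta$ for $v\in V$;
\item[(iii)] $\|Tx\|_\infty\le\e_j$.
\end{enumerate}
\end{lemma}
\begin{proof}[\bf Proof.]
By Proposition \ref{dual}, $(y_r)$ is weakly null, so $Ty_r\to0$ pointwise. By Lemma \ref{tail}, $b_r(v)\to0$ for every $v\in\B_0$. Put $\tau=\eta/(3m_jn_j)$, $\xi_0=0$, $r_0=n_j$ and $V_0=V$. For $l=1,\dots,n_j$ choose $r_l>\max\{r_{l-1},p,\xi_{l-1}\}$ so large that
\begin{enumerate}
\item[(1)] $|b_{r_l}(y_{r_l})-a|<\tau$ and $|b_{r_l}(Ty_{r_l})-c|<\tau$;
\item[(2)] $|\phi(Ty_{r_l})|<\tau$ for $\phi\in\Phi\cup\{g_{\xi_{l-1}}\}\cup\{e_n^*:n\le\xi_{l-1}\}$;
\item[(3)] $|b_{r_l}(v)|<\tau$ for $v\in V_{l-1}$.
\end{enumerate}
Put $V_l=V_{l-1}\cup\{Ty_{r_l}\}$. Since $b_{r_l}\in A_{\xi_{l-1}}$ and $V_l\subset c_0$, we can then choose $\xi_l>\max\supp y_{r_l}$, of weight $j$ and age $l$, such that $g_{\xi_l}=g_{\xi_{l-1}}+m_j^{-1}b_{r_l}+e^*_{\xi_l}$ and
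\begin{enumerate}
\item[(4)] $|v(n)|<\tau$ for $v\in V_l$ and $n\ge\xi_l$.
\end{enumerate}

Let $f=g_{\xi_{n_j}}$ and $x=\frac{m_j}{n_j}\sum_ly_{r_l}$. Both are supported in $(p,\infty)$, and $x$ is $j$-exact by Lemma \ref{exact}. As $\supp y_{r_l}\subset(\xi_{l-1},\xi_l)$, we have $f(y_{r_l})=m_j^{-1}b_{r_l}(y_{r_l})$. Also
\[ f-\frac1{m_j}b_{r_l}=g_{\xi_{l-1}}+\sum_{t\ge l}e^*_{\xi_t}+\frac1{m_j}\sum_{t>l}b_{r_t},\]
so (2)--(4) give $|f(Ty_{r_l})-m_j^{-1}b_{r_l}(Ty_{r_l})|\le2n_j\tau$. With (1) we obtain $|f(x)-a|\le\tau$ and $|f(Tx)-c|\le\tau+2m_jn_j\tau$, which proves (i).

Next, $|\phi(Tx)|\le m_j\tau$ for $\phi\in\Phi$ by (2), and $|f(v)|\le2n_j\tau$ for $v\in V$ by (3) and (4). This proves (ii). Finally, (2) and (4) show that $|(Ty_{r_l})(n)|<\tau$ unless $\xi_{l-1}<n<\xi_l$. Hence $\|Tx\|_\infty\le\frac{m_j}{n_j}(1+n_j\tau)\le\e_j$.
\end{proof}

\section{The operators from $X$ into $\B_0$}

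We show that, along R.I.S. pairs, the limit of $b_r(Ty_r)$ is determined by the limit of $b_r(y_r)$. Both the HI property and the form of the operators follow from this fact.

\begin{proposition}\label{key}
Let $Y_1,Y_2$ be block subspaces and let $T:\overline{Y_1+Y_2}\to\B_0$ be an operator. Let $(y_r,b_r)$ and $(y_r',b_r')$ be R.I.S. pairs in $Y_1$ and $Y_2$ respectively, with
\[ b_r(y_r)\to a,\qquad b_r'(y_r')\to a,\qquad b_r(Ty_r)\to c,\qquad b_r'(Ty_r')\to c'.\]
Then $c=c'$.
\end{proposition}
\begin{proof}[\bf Proof.]
We may assume that $\|T\|\le1$. By Remark \ref{rem}(iii), with the same multiple for both sequences, we may also assume that $(y_r)$ and $(y'_r)$ are rational $1$-R.I.S. Then $|a|\le1$.

We construct recursively a special sequence $(x_k)$, with indices $(j_k)$, and functionals $f_k\in W_{j_k}$ with $f_k>k$. At step $k$ we apply Lemma \ref{epair} with $p$ large and
\[ j=\sigma(x_1,\dots,x_{k-1}),\quad \eta=4^{-k},\quad \Phi=\{f_l:l<k\},\quad V=\{Tx_l:l<k\},\]
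using the first pair for odd $k$ and the second pair for even $k$.

Since $\|Tx_k\|_\infty\le\e_{j_k}$, the series $\sum_kTx_k$ converges uniformly to some $v\in c_0$. Its partial sums have norm at most $3$, by Proposition \ref{upper}(i). Therefore $v\in\B_0$. Moreover
\[ |f_k(v)-f_k(Tx_k)|\le(k-1)4^{-k}+\sum_{l>k}4^{-l},\]
so $f_k(v)$ tends to $c$ along the odd integers and to $c'$ along the even ones.

We have $|f_k(x_k)|\le1$ and $|f_k(x_k)-a|\le4^{-k}$. So the sum of the numbers $\langle(-1)^{k+1}f_k(x_k)\rangle$ over any finite interval has modulus at most $2$. By Lemma \ref{signs}(i),
\[ h_s=\frac1{2s}\sum_{k=2s+1}^{4s}(-1)^{k+1}f_k\in A_s .\]
Now $h_s(v)\to(c-c')/2$, while $h_s(v)\to0$ by Lemma \ref{tail}.
\end{proof}

\begin{corollary}\label{blockhi}
If $Y_1,Y_2$ are block subspaces, there is no $\delta>0$ such that $\|y_1+y_2\|\ge\delta\|y_1\|$ for all $y_1\in Y_1$, $y_2\in Y_2$.
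\end{corollary}
\begin{proof}[\bf Proof.]
Otherwise $y_1+y_2\mapsto y_1$ defines an operator on $\overline{Y_1+Y_2}$. For the pairs provided by Proposition \ref{pairs} in $Y_1$ and $Y_2$ we get $a=1$, $c=1$ and $c'=0$.
\end{proof}

As in \cite{AM2}, the isomorphism between $X^*$ and $\ell_1$ enters the proof of compactness.

\begin{lemma}\label{cpt}
If $S:X\to\B_0$ is an operator with $\lim_p\sup_{b\in A_p}\|b\circ S\|=0$, then $S$ is compact.
\end{lemma}
\begin{proof}[\bf Proof.]
If not, then $\inf_p\|S(I-P_p)\|>0$, so there is a normalized block sequence $(u_k)$ with $\inf_k\|Su_k\|>0$. It is weakly null, so $Su_k\to0$ pointwise. The hypothesis implies that $\|e_n^*\circ S\|\to0$, and hence $\|Su_k\|_\infty\to0$. Choose $p_k\to\infty$ with $\|P_{p_k}Su_k\|\to0$. After discarding finitely many terms, Lemma \ref{high} applies to $z_k=(I-P_{p_k})Su_k$. Along a subsequence it gives functionals $f_k$ with $f_k(Su_k)=f_k(z_k)>\delta$.

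As $(u_k)$ is weakly null, the bounded sequence $(f_k\circ S)$ has no norm convergent subsequence. By the Schur property of $X^*$ and Rosenthal's $\ell_1$ theorem, we may assume that it is equivalent to the basis of $\ell_1$. So there is $\delta'>0$ with $\|\sum_{k\in F}\pm f_k\circ S\|\ge\delta'\#F$ for all finite $F$ and all signs. By Lemma \ref{high}(ii), every $A_p$ then contains some $b$ with $\|b\circ S\|\ge\delta'$, contrary to the hypothesis.
\end{proof}

From now on $I$ also denotes inclusion maps.

\begin{theorem}\label{op}
Every operator $T:X\to\B_0$ equals $\lambda I+K$ with $\lambda\in\R$ and $K$ compact.
\end{theorem}
\begin{proof}[\bf Proof.]
By Proposition \ref{pairs} there is a R.I.S. pair with $b_r^0(y_r^0)\to1$. We may assume that $\lambda=\lim_rb_r^0(Ty_r^0)$ exists. Put $S=T-\lambda I$.

We claim that $b_r(Sy_r)\to0$ for every R.I.S. pair $(y_r,b_r)$. It suffices to consider subsequences along which $b_r(y_r)\to a$ and $b_r(Ty_r)\to c$, and to show that $c=\lambda a$. If $a\ne0$, this follows from Proposition \ref{key} with $(ay_r^0,b_r^0)$ as the second pair. If $a=0$, we take $(-y_r,b_r)$ as the second pair and get $c=-c$.

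Suppose that $S$ is not compact. By Lemma \ref{cpt} there are $\delta>0$ and $b_r\in A_r$ with $\|b_r\circ S\|>\delta$. By Lemma \ref{tail}, the sequence $(b_r\circ S)$ is $w^*$ null. After passing to a subsequence we therefore find a block sequence $(x_r)$ in the unit ball with $b_r(Sx_r)>\delta/2$. Lemma \ref{split} now gives a R.I.S. pair which contradicts the claim.
\end{proof}

\section{A nonseparable HI space with the scalar-plus-compact property}

We now adjoin to $X$ the branch sums of a dyadic tree of exact vectors. Let $(\D,\prec)$ be the dyadic tree, enumerated level by level, and let $[\D]$ be the set of its branches. Let $Q:\B\to\B/X$ be the quotient map. The next statement provides a shrinking James tree structure in the sense of \cite{AAT}.

\begin{proposition}\label{tree}
For every block subspace $Y$ there are $\theta>0$ and a block sequence $(x_t)_{t\in\D}$ in $Y$ such that $(x_t)_{t\in\beta}$ is special for each $\beta\in[\D]$, and
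\[ \|x_t\|_{j_t}\ge\theta,\qquad\text{where } j_t=\sigma((x_s)_{s\prec t}).\]
Consequently $Y^{**}$ is nonseparable.
\end{proposition}
\begin{proof}[\bf Proof.]
By Proposition \ref{pairs} and Remark \ref{rem}(iii) there is a R.I.S. pair in $Y$ such that $(y_r)$ is a rational $1$-R.I.S. and $b_r(y_r)\to a>0$. Following the enumeration of $\D$, choose $x_t$ by Lemma \ref{epair} with $T=0$, $j=j_t$, $\eta=\theta=a/2$, and $p$ beyond all earlier supports.

By Proposition \ref{upper}, $z_\beta=\sum_{t\in\beta}x_t$ is the $w^*$ limit of a bounded sequence in $Y$. So it belongs to $Y^{**}\subset X^{**}$. If $t\in\beta\setminus\gamma$, restriction to $\ran x_t$ gives $\|z_\beta-z_\gamma\|\ge\|x_t\|\ge\theta$.
\end{proof}

\begin{definition}{\bf (the spaces $Z_\Gamma$)}
Fix $\theta$ and $(x_t)_{t\in\D}$ as in Proposition \ref{tree} for $Y=X$, and put $z_\beta=\sum_{t\in\beta}x_t\in\B_0$. For $\Gamma\subset[\D]$ let $Z_\Gamma$ be the closed linear span of $X\cup\{z_\beta:\beta\in\Gamma\}$ in $\B_0$. We write $Z=Z_{[\D]}$.
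\end{definition}

\begin{proposition}\label{quot}
For every finite nonempty $F\subset[\D]$ and all scalars $(c_\beta)_{\beta\in F}$,
\[ \theta\max_{\beta\in F}|c_\beta|\le\Big\|\sum_{\beta\in F}c_\beta Qz_\beta\Big\|\le2\max_{\beta\in F}|c_\beta| .\]
Hence $Z_\Gamma/X$ is isomorphic to $c_0(\Gamma)$.
\end{proposition}
\begin{proof}[\bf Proof.]
Assume that $\max|c_\beta|=1$ and let $N=\#F$. Write $(x_k^\beta)_k$ for the special sequence along $\beta$ and $(j_k^\beta)_k$ for its indices. Since $\sigma$ is injective, the sets $\{j_k^\beta:k\ge a\}$, $\beta\in F$, are pairwise disjoint for all large $a$. For such $a$ put
\[ v_a=\sum_{\beta\in F}c_\beta\sum_{k\ge a}x_k^\beta,\qquad \rho_{a,i}=N\Big(\e_a+\frac{i+4}{m_i}\Big).\]
Then $Qv_a=\sum c_\beta Qz_\beta$ and $v_a>a$. By Proposition \ref{upper}(ii),
\begin{equation}\label{one}
\|v_a-c_\beta x_k^\beta\|_i\le\rho_{a,i}\qquad\text{if }i=j_k^\beta,\ \beta\in F,\ k\ge a,
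\end{equation}
and $\|v_a\|_i\le\rho_{a,i}$ for all other $i$. By Proposition \ref{upper}(iii), $\alpha_a(v_a)\le N(\e_a+13/a)$.

Choose $s$ with $N(i+4)/m_i\le1/2$ for $i>s$. Then take $a$ so large that $N\e_a\le1/2$ and $2n_s\alpha_a(v_a)\le1$. For $i>s$ we get $\|v_a\|_i\le2$. For $i\le s$, Lemma \ref{est}(b) gives $\|v_a\|_i\le\|v_a\|/4+1$. Since $\|v_a\|$ is finite, it is at most $2$. This is the upper estimate.

For the lower estimate take $\beta$ with $|c_\beta|=1$ and let $x\in c_{00}$. For $i=j_k^\beta$ with $k\ge a$, \eqref{one} gives $\|v_a-x\|\ge\theta-\rho_{a,i}-\|x\|_i$. Letting $k\to\infty$ and using Lemma \ref{est}(a), we obtain $\|Qv_a\|\ge\theta-N\e_a$. Now let $a\to\infty$.
\end{proof}

We recall three standard facts (see \cite{LT}). Every seminormalized weakly null sequence has a basic subsequence. In $c_0(\Gamma)$ such a sequence has a subsequence equivalent to the basis of $c_0$. Every subspace of $c_0(\Gamma)$ contains $c_0$ and does not contain $\ell_1$.

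\begin{lemma}\label{noc}
The space $Z$ does not contain $c_0$, and $Q|_Z$ is strictly singular.
\end{lemma}
\begin{proof}[\bf Proof.]
Suppose that $R:c_0\to Z$ is an embedding, and let $D:X\to c_0$ be the formal identity. The operator $RD$ is not compact, so Theorem \ref{op} gives $RD=\lambda I+K$ with $\lambda\neq0$ and $K$ compact. As the basis is shrinking, $\|K(I-P_p)\|\to0$. So for large $p$ the operator $D$ is bounded below on the span of $(e_n)_{n>p}$, and this sequence is equivalent to the basis of $c_0$. The spans of its odd and of its even terms contradict Corollary \ref{blockhi}. The second assertion follows from the first and from Proposition \ref{quot}.
\end{proof}

\begin{proposition}\label{hi}
The space $Z$ is HI, and each of its subspaces has nonseparable bidual.
\end{proposition}
\begin{proof}[\bf Proof.]
Let $V$ be a subspace of $Z$ and let $0<\eta<1$. We first find a block subspace $Y$ of $X$ and an operator $U:Y\to V$ with
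\begin{equation}\label{near}
\|Uy-y\|\le\eta\|y\|\qquad(y\in Y).
\end{equation}
Put $q_0=0$. By Lemma \ref{noc}, the finite codimensional subspace $\{v\in V:v>q_{k-1}\}$ of $V$ contains a norm one vector $v_k$ with $\|Qv_k\|<\eta2^{-k-1}$. Take a rational $u_k\in c_{00}$ with $\|v_k-u_k\|<\eta2^{-k-1}$. After restricting it we may assume that $u_k>q_{k-1}$, and we put $q_k=\max\supp u_k$. Let $Y$ be the closed span of $(u_k)$. The coefficients of any $y\in Y$ have modulus at most $2\|y\|$, so $Uu_k=v_k$ defines an operator satisfying \eqref{near}.

In particular $V$ contains a copy of a block subspace, and $V^{**}$ is nonseparable by Proposition \ref{tree}.

Suppose that $V_1,V_2$ are subspaces of $Z$ and $\delta>0$ satisfies $\|v_1+v_2\|\ge\delta\max_i\|v_i\|$ for all $v_i\in V_i$. The corresponding block subspaces satisfy $\|y_1+y_2\|\ge(\delta(1-\eta)-2\eta)\max_i\|y_i\|$ for all $y_i\in Y_i$. For small $\eta$ this contradicts Corollary \ref{blockhi}.
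\end{proof}

\begin{theorem}\label{main}
The spaces $X\subset Z$ have the following properties.
\begin{enumerate}
\item[(i)] $X$ has a shrinking basis and $Z/X$ is isomorphic to $c_0(\cc)$. The space $Z$ is a $\Li$ space of density $\cc$, and $Z^*$ is isomorphic to $\ell_1(\cc)$.
\item[(ii)] $Z$ is HI and all its subspaces have nonseparable bidual. In particular $Z$ contains neither $c_0$, nor $\ell_1$, nor a reflexive subspace.
\item[(iii)] If $Y$ is a subspace with $X\subset Y\subset Z$, then every operator $T:Y\to Z$ equals $\lambda I+K$ with $K$ compact. In particular $Z$, and every such $Y$, has the scalar-plus-compact property.
\end{enumerate}
\end{theorem}
\begin{proof}[\bf Proof.]
(i) We treat $Z_\Gamma$ for any infinite $\Gamma\subset[\D]$. By Proposition \ref{quot} its density is $\#\Gamma$, and the kernel of the restriction map $Z_\Gamma^*\to X^*$ is isomorphic to $\ell_1(\Gamma)$. This surjection has a bounded linear right inverse, because $X^*$ is isomorphic to $\ell_1$. Hence $Z_\Gamma^*$ is isomorphic to $\ell_1(\Gamma)$. By \cite{LR}, a space whose dual is an $\mathcal L_1$ space is a $\Li$ space.

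(ii) This is Proposition \ref{hi}.

(iii) By Theorem \ref{op}, $T|_X=\lambda I+K_0$ with $K_0:X\to Z$ compact. Regard $K_0P_n$ as an operator from $\B$ to $Z$. For $m>n$ we have
\[ \|K_0P_m-K_0P_n\|_{\B\to Z}\le\|K_0(I-P_n)\|_{X\to Z},\]
and the right side tends to $0$ since the basis is shrinking. So $K_0P_n$ converges in norm to a compact operator $K_1:\B\to Z$ extending $K_0$. The operator $T-\lambda I-K_1|_Y$ vanishes on $X$, so it equals $RQ|_Y$ for some operator $R:Y/X\to Z$. It remains to prove that $R$ is compact.

Suppose it is not. The space $Y/X$ embeds into $c_0([\D])$, so Rosenthal's theorem gives a weakly null sequence $(v_k)$ in $Y/X$ with $\inf_k\|Rv_k\|>0$. Passing to a subsequence, we may assume that $(v_k)$ is equivalent to the basis of $c_0$ and that $(Rv_k)$ is basic. A seminormalized basic sequence dominated by the basis of $c_0$ is equivalent to it. Thus $Z$ contains $c_0$, contrary to Lemma \ref{noc}.
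\end{proof}

\begin{corollary}\label{many}
For each infinite cardinal $\kappa\le\cc$ there is a HI $\Li$ space of density $\kappa$ which has the scalar-plus-compact property and no reflexive subspace. For $\kappa=\cc$ there is a family of $2^\cc$ such spaces with every operator between two distinct members compact.
\end{corollary}
\begin{proof}[\bf Proof.]
For the first assertion take $Z_\Gamma$ with $\#\Gamma=\kappa$.

Suppose that $\Gamma\setminus\Delta$ is infinite and let $T:Z_\Gamma\to Z_\Delta$ be an operator. By Theorem \ref{main}(iii), $T=\lambda I+K$ with $K:Z_\Gamma\to Z$ compact. Let $\pi:Z\to Z/Z_\Delta$ be the quotient map. Then $\lambda\pi|_{Z_\Gamma}=-\pi K$ is compact. The vectors $z_\beta$, $\beta\in\Gamma\setminus\Delta$, are bounded, and by Proposition \ref{quot} their images under $\pi$ are $\theta$-separated. So $\lambda=0$ and $T$ is compact.

Now identify $[\D]$, as a set, with $\R\times\{0,1\}\times\N$. For $h:\R\to\{0,1\}$ put $\Gamma_h=\{(s,h(s),n):s\in\R,\ n\in\N\}$. Each $\Gamma_h$ has cardinality $\cc$, and $\Gamma_h\setminus\Gamma_{h'}$ is infinite when $h\ne h'$. The spaces $Z_{\Gamma_h}$ form the required family.
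\end{proof}

\appendix
\section{The upper estimates for special sequences}

Each weight occurs at most once in an average. Because of this, the estimates reduce to a linear inequality for a single constant, and no auxiliary space is needed.

\begin{proof}[\bf Proof of Proposition \ref{upper}.]
We have $u\in c_0$, because $\|x_k\|_\infty\le\e_{j_k}\to0$. The elements of $W_i$ and $A_p$ are finitely supported, so it suffices to prove the three estimates for finite $F$. Fix $d$, put $u_a=\sum_{k=a}^dx_k$ for $a\le d$, and let
\[ C=\max\big(\{0\}\cup\{m_i\|u_a\|_i:\ a\le d,\ i<j_a\}\big).\]

\noindent{\bf Step 1.} \emph{For all $a\le d$ and all $i$,}
\begin{equation}\label{A1}
\|u_a-u_a^{[i]}\|_i\le\e_{j_a}+\frac{i+C}{m_i}.
\end{equation}
The terms of $u_a$ with $j_k>i$ add up to $0$ or to some $u_{a'}$ with $i<j_{a'}$. They contribute at most $C/m_i$. If there are terms with $j_k<i$, let $x_k$ be the last of them. Exactness gives $\|x_k\|_i\le\e_{j_k}\le\e_{j_a}$. The terms preceding it are supported in $[1,j_k)\subset[1,i)$, so together they contribute at most $i/m_i$, by Lemma \ref{est}(a). This proves \eqref{A1}. Since $\|u_a^{[i]}\|_i\le1$, it follows that
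\begin{equation}\label{A2}
\|u_a\|\le\frac32+\frac C4 .
\end{equation}

\noindent{\bf Step 2.} \emph{For all $a\le d$ and all $p\ge1$,}
\begin{equation}\label{A3}
\alpha_p(u_a)\le\e_{j_a}+\frac{9+C}p .
\end{equation}
For the functionals $\pm e_n^*$ this follows from $\|u_a\|_\infty\le\e_{j_a}$. Let $(f_i)_{i\in J}$ be balanced, with $f_i\in W_i$ and $\#J>p$, and let $E$ be an interval. Then
\[ \sum_{i\in J}f_i(Eu_a)=\sum_{a\le k\le d,\ j_k\in J}f_{j_k}(Ex_k)+\sum_{i\in J}(Ef_i)(u_a-u_a^{[i]}).\]
By \eqref{A1}, the last sum has modulus at most $\e_{j_a}\#J+1+C$.

Consider the first sum on the right. The $k\in[a,d]$ with $\ran x_k\subset E$ form an interval. For these $k$ we have $f_{j_k}(Ex_k)=\langle f_{j_k}(x_k)\rangle$, since $\|x_k\|_{j_k}\le1$. Their contribution is thus a difference of two sums of the form \eqref{bal}, and has modulus at most $6$. At most two other $k$ have $Ex_k\ne0$, and each contributes at most $1$. Dividing by $\#J$ gives \eqref{A3}.

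\smallskip\noindent{\bf Step 3.} \emph{$C\le4$.}

Let $a\le d$ and $i<j=j_a$. Then $m_in_i\le m_j^2$, $m_j\ge256$ and $n_j\ge m_j^5$. Since $u_a>n_j$, we may apply Lemma \ref{est}(b) with $p=n_j$. Together with \eqref{A2} and \eqref{A3} it gives
\[ m_i\|u_a\|_i\le\frac32+\frac C4+\frac{2m_j^2(3m_j+9+C)}{n_j}\le2+\frac C2 .\]
Hence $C\le2+C/2$, that is, $C\le4$.

As $\e_{j_a}\le\e_a$, the estimates \eqref{A2}, \eqref{A1} and \eqref{A3} now give (i), (ii) and (iii) respectively.
\end{proof}

\begin{thebibliography}{ABM}

\bibitem[AAT]{AAT} S.A. Argyros, A.D. Arvanitakis and A.G. Tolias, \emph{Saturated extensions, the attractors method and Hereditarily James Tree spaces}, Methods in Banach Space Theory, London Math. Soc. Lecture Note Ser. 337, Cambridge Univ. Press, 2006, 1--90; arXiv version, July 2008.

\bibitem[ABM]{ABM} S.A. Argyros, K. Beanland and P. Motakis, \emph{Strictly singular operators in Tsirelson like spaces}, Illinois J. Math. 57 (2013), 1173--1217.

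\bibitem[AH]{AH} S.A. Argyros and R.G. Haydon, \emph{A hereditarily indecomposable $\Li$-space that solves the scalar-plus-compact problem}, Acta Math. 206 (2011), 1--54.

\bibitem[AM1]{AM1} S.A. Argyros and P. Motakis, \emph{A dual method of constructing hereditarily indecomposable Banach spaces}, Positivity 20 (2016), 625--662.

\bibitem[AM2]{AM2} S.A. Argyros and P. Motakis, \emph{The scalar-plus-compact property in spaces without reflexive subspaces}, Trans. Amer. Math. Soc. 371 (2019), 1887--1924; arXiv:1608.01962.

\bibitem[AT]{AT} S.A. Argyros and A. Tolias, \emph{Methods in the theory of hereditarily indecomposable Banach spaces}, Mem. Amer. Math. Soc. 170 (2004), no. 806.

\bibitem[BD]{BD} J. Bourgain and F. Delbaen, \emph{A class of special $\Li$ spaces}, Acta Math. 145 (1980), 155--176.

\bibitem[G]{G} W.T. Gowers, \emph{A Banach space not containing $c_0$, $\ell_1$ or a reflexive subspace}, Trans. Amer. Math. Soc. 344 (1994), 407--420.

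\bibitem[GM]{GM} W.T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem[LR]{LR} J. Lindenstrauss and H.P. Rosenthal, \emph{The $\mathcal L_p$ spaces}, Israel J. Math. 7 (1969), 325--349.

\bibitem[LT]{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem[MR]{MR} B. Maurey and H.P. Rosenthal, \emph{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. 61 (1977), 77--98.

\bibitem[OS]{OS} E. Odell and Th. Schlumprecht, \emph{On the richness of the set of $p$'s in Krivine's theorem}, Geometric Aspects of Functional Analysis, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995, 177--198.

\bibitem[S]{S} Th. Schlumprecht, \emph{An arbitrarily distortable Banach space}, Israel J. Math. 76 (1991), 81--95.

\bibitem[SS]{SS} S. Shelah and J. Stepr\=ans, \emph{A Banach space on which there are few operators}, Proc. Amer. Math. Soc. 104 (1988), 101--105.

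\bibitem[SZ]{SZ} S. Siju and B. Zheng, \emph{Ball covering property on operators and Calkin algebra}, arXiv:2607.14879 (2026).

\bibitem[W]{W} H.M. Wark, \emph{A non-separable uniformly convex Banach space on which there are few operators}, Studia Math. 241 (2018), 241--256.

\end{thebibliography}

\end{document}
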